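\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\de}{\backslash}

\begin{document}

\title{On Gubser's characterization of almost-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gubser determined the 3-connected nonplanar graphs in which every edge can be deleted or contracted so as to leave a planar graph. Ding, Fallon, and Marshall shortened his proof with the help of the structure theorem for graphs with no Wagner graph minor. We give a simpler proof that needs only the theorems of Kuratowski and Menger, in classical forms. It reads the structure of the graph off the chords of a spanning subdivision of $K_{3,3}$.
\end{abstract}

\section{Introduction}

A graph $G$ is {\it almost-planar} if it is nonplanar but has no edge $e$ for which $G\de e$ and $G/e$ are both nonplanar. In the language of matroid theory, these are the $\{K_5,K_{3,3}\}$-fragile graphs. All graphs in this paper are finite and simple, and a graph is {\it $\cal S$-free} if none of its minors belongs to $\cal S$.

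Gubser's characterization involves three families of graphs. Let $n\ge3$. Joining every vertex of an $n$-cycle to one new vertex gives a {\it wheel}, and joining every vertex of an $n$-cycle to both ends of a new edge gives the {\it double wheel} $DW_n$. The {\it M\"obius ladder} $M_n$ consists of a $2n$-cycle and $n$ {\it rungs}, one between each pair of opposite vertices. A graph belongs to $\cal W$ if it is the union of three wheels that share a triangle and are otherwise disjoint.

It also involves a set $\cal F$ of five graphs. A {\it triad addition} of a graph $K$ consists of $K$ and a new vertex with three neighbors in $K$. Up to isomorphism, $K_5$ has one triad addition, $EX_2$, and $K_{3,3}$ has two, $EX_1=K_{3,4}$ and $EX_8$. For $K\in\{K_5,K_{3,3}\}$, form $K^h$ by subdividing two adjacent edges of $K$ once each and joining the two new vertices by an edge, the {\it handle}. Put $EX_3=K_{3,3}^h$, $EX_6=K_5^h$, and $\mathcal F=\{EX_1,EX_2,EX_3,EX_6,EX_8\}$.

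\begin{theorem}[Gubser \cite{gubser2}, as formulated in \cite{dfm}]\label{thm:main}
For a $3$-connected nonplanar graph $G$, the following statements are equivalent.\\
\indent (i) $G$ is almost-planar;\\
\indent (ii) $G$ is a minor of a double wheel, of a M\"obius ladder, or of a member of $\cal W$;\\
\indent (iii) $G$ is $\cal F$-free.
\end{theorem}

Gubser's proof is an induction based on the Splitter Theorem. It has fifteen cases, two of which appear in \cite{gubser1}. Ding, Fallon, and Marshall \cite{dfm} found a much shorter proof, which rests on the theorem of Maharry and Robertson \cite{mr} describing all internally 4-connected $M_4$-free graphs. They reduce along 3-separations to the internally 4-connected case, go through the outcomes of that theorem, and then examine the ways in which wheels can be summed back onto each surviving graph.

The purpose of this paper is to give a direct proof, with no structure theorem and no reduction along separations. Under (iii), every subdivision of $K_{3,3}$ in $G$ is spanning. If $G$ contains no subdivision of $M_4$, then every remaining edge must have a branch vertex as an end. This stays true when a branch vertex is moved by rerouting, and that is restrictive enough to produce the three families.

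We end the introduction by recording what is borrowed. Two steps come from \cite{dfm}: the use of triad additions to show that every $G\de v$ is planar, and the separate treatment of graphs containing $M_4$. These are Lemmas \ref{lem:triad} and \ref{lem:M4} below, and both are proved here in full. The two routine implications are also checked much as in \cite{dfm}. The rerouting that we call a slide is a standard operation. Robertson, Seymour, and Thomas \cite{rst} and Bartell and Seymour \cite{bs} classified related families of graphs by studying what can be attached to a subdivided M\"obius ladder; in \cite{bs} the name ``almost-planar'' is used for a different class. The nonplanar graphs in which every $G\de v$ is planar were studied by Wagner \cite{wagner}. We use no result from these papers.

\section{Some lemmas}

We assume two classical results. The first is Kuratowski's theorem that every nonplanar graph contains a subdivision of $K_5$ or $K_{3,3}$, together with Hall's supplement \cite{hall} that every 3-connected nonplanar graph other than $K_5$ contains a subdivision of $K_{3,3}$.

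The second is Menger's theorem, in the following two forms (see \cite{perfect} or \cite[Section 3.3]{diestel}). Let $X,Y$ be sets of at least three vertices each in a 3-connected graph. Every vertex $v\notin Y$ has three paths to $Y$ that are disjoint except for $v$. Moreover, given two disjoint $X$--$Y$ paths, there are three disjoint $X$--$Y$ paths whose ends in $Y$ include those of the given two. As usual, an $X$--$Y$ path meets $X$ only in its first vertex and $Y$ only in its last, and it may be a single vertex.

In a subdivision of a graph $K$, the vertices of $K$ are {\it branch vertices}, all other vertices are {\it inner}, and the paths that replace the edges of $K$ are {\it arcs}.

\begin{lemma}\label{lem:triad}
If $G$ is $3$-connected and $G\de v$ is nonplanar for some vertex $v$, then a triad addition of $K_5$ or $K_{3,3}$ is a minor of $G$.
\end{lemma}

\begin{proof}
Take a subdivision $H$ of $K\in\{K_5,K_{3,3}\}$ in $G\de v$, and three paths from $v$ to $H$ that are disjoint except for $v$. If no arc contains two of their ends, then these ends can be contracted along arcs to three distinct branch vertices, and we are done.

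Otherwise two of the paths form a cycle $Z$ with part of an arc $P$. Let $a,b$ be the ends of $P$, and let $L$ be $H$ without the edges and inner vertices of $P$. Then $P$ contains disjoint $Z$--$L$ paths ending at $a$ and $b$. Hence there are three disjoint $Z$--$L$ paths, from $a',b',c'$ to $a,b,c$, say. The first two, together with the $a'$--$b'$ path of $Z$ that avoids $c'$, extend $L$ to a new subdivision of $K$. As $Z$ meets $L$ only within $\{a,b\}$, the vertex $c'$ lies outside this subdivision. The rest of $Z$ and the third path join $c'$ to $a',b',c$. Now contract $a'$ to $a$, $b'$ to $b$, and $c$ to a third branch vertex.
\end{proof}

A {\it chord} of a subgraph $H$ of $G$ is an edge of $G$ that is not in $H$ but has both ends in $H$. Two chords of a cycle are {\it parallel} if they neither cross nor share an end.

\begin{lemma}\label{lem:mobius}
If a $3$-connected nonplanar graph $G$ has a Hamilton cycle with no two parallel chords, then $G$ is a minor of a M\"obius ladder.
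\end{lemma}

\begin{proof}
Let $vw_1,\dots,vw_k$ be the chords at a vertex $v$, where $v,w_1,\dots,w_k$ are in cyclic order. Expand $v$ to a path $v_1\dots v_k$ of the cycle so that $v_1,\dots,v_k,w_1,\dots,w_k$ are in cyclic order, and replace each $vw_i$ by $v_iw_i$. This creates no parallel chords. Doing so at each vertex in turn yields a cubic graph in which every two chords cross, and this is a M\"obius ladder.
\end{proof}

A {\it frame} of $G$ is a subgraph that is a subdivision of $K_{3,3}$. We denote its two {\it classes} of branch vertices by $A=\{a_1,a_2,a_3\}$ and $B=\{b_1,b_2,b_3\}$, and the arc from $a_i$ to $b_j$ by $P_{ij}$. For a branch vertex $v$, let $S(v)$ consist of $v$ and the inner vertices of the three arcs at $v$. Given such a labeling, the six arcs $P_{ij}$ with $i\ne j$ form a cycle, the {\it rim}, which visits
\[ a_1,\ b_2,\ a_3,\ b_1,\ a_2,\ b_3 \]
in this order. Thus $P_{ij}$ and $P_{ji}$ are opposite sides of a hexagon. The next lemma is our only source of $K_5^h$ minors.

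\begin{lemma}\label{lem:handle}
Let $H$ be a frame of $G$ and let $\{i,j,k\}=\{1,2,3\}$. Suppose that $P_{ii}$ is a single edge and that a second edge joins $S(a_i)$ to $S(b_i)$. If two parallel chords of the rim both join $P_{jk}$ to $P_{kj}$, then $G$ has a $K_5^h$ minor.
\end{lemma}

\begin{proof}
Contract edges of $P_{jk}$ and $P_{kj}$ until the parallel chords become $a_ja_k$ and $b_jb_k$. With four of the arcs, they form a subdivision of $K_4$ on $a_j,a_k,b_j,b_k$. By symmetry we may assume that the second edge has an inner vertex $z$ of $P_{ij}$ as an end. Contract $S(b_i)$ to a vertex $w$. Then $w$ is adjacent to $a_j$ and $a_k$, is joined to $b_j$ through $z$, and is joined to $b_k$ through $a_i$. This gives a subdivision of $K_5$, and the part of $P_{ij}$ between $z$ and $a_i$ supplies the handle.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}

Call a 3-connected nonplanar graph $G$ {\it tight} if it is $\{K_5^h,K_{3,3}^h\}$-free and $G\de v$ is planar for every vertex $v$. In a tight graph,
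\[ \text{\it every frame is spanning, and no arc of a frame contains both ends of a chord.} \tag{$*$} \]
The first part is immediate, and a chord violating the second could be used as a shortcut to obtain a frame that is not spanning. It follows that a chord between two branch vertices lies within one class. Also, every inner vertex meets a chord, since its degree in $G$ is at least three.

We prove three lemmas on tight graphs and then deduce the theorem.

\begin{lemma}\label{lem:M4}
If a tight graph $G$ contains a subdivision of $M_4$, then $G$ is a minor of a M\"obius ladder.
\end{lemma}

\begin{proof}
The subdivision consists of a cycle $C$ through $v_1,\dots,v_8$, in this order, and four rungs, from $v_i$ to $v_{i+4}$. Write $C[x,y]$ for the path of $C$ from $x$ forward to $y$. Omitting any one rung leaves a frame. So by $(*)$ the rungs are single edges and $C$ is a Hamilton cycle.

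We claim that no chord $xy$ of $C$ is parallel to a rung. Otherwise we may assume that $x,y$ are internal vertices of $C[v_8,v_4]$, with $x$ first. Each of $C[v_8,v_2]$ and $C[v_2,v_4]$ is an arc of a frame, so by $(*)$ the vertex $v_2$ lies strictly between $x$ and $y$. Contracting $x$ to $v_1$ and $y$ to $v_3$ along $C$ shows that $(M_4+v_1v_3)\de v_2$ is a minor of $G\de v_2$. But the former is a subdivision of $K_{3,3}$ and the latter is planar. This proves the claim.

Suppose that $e,f$ are parallel chords of $C$. They cut off two disjoint paths of $C$, one between the ends of $e$ and one between the ends of $f$. By the claim, each of these paths contains an end of every rung. So we may assume that one contains $v_1,\dots,v_4$ and the other contains $v_5,\dots,v_8$. Then $e$ and $f$ both join $C[v_4,v_5]$ to $C[v_8,v_1]$. Apply Lemma \ref{lem:handle} to the frame that omits $v_3v_7$, with $P_{ii}=v_2v_6$ and with $v_3v_7$ as the second edge. We obtain a $K_5^h$ minor, which is impossible. Hence Lemma \ref{lem:mobius} applies.
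\end{proof}

Let $H$ be a frame of a tight graph, and let $u,v$ be branch vertices in different classes. We write $u\to v$, and call this an {\it arrow}, if some chord joins $u$ to an inner vertex $x\in S(v)$. Thus every chord from a branch vertex $u$ to an inner vertex gives an arrow leaving $u$.

By $(*)$, $x$ is not on the arc between $u$ and $v$. Replacing that arc by the edge $ux$ therefore gives another frame, in which $x$ takes the place of $v$ and $v$ becomes inner. We say that $v$ {\it slides} to $x$. A slide alters only the three arcs at $v$. Every chord other than $ux$ remains a chord, and all arrows entering the other two vertices of the class of $v$ survive.

A vertex is {\it loose} if it is inner or an arrow enters it. A vertex is a {\it hub} if a chord joins it to a loose vertex. In particular, every arrow starts at a hub.

\begin{lemma}\label{lem:slide}
Let $G$ be a tight graph containing no subdivision of $M_4$, and let $H$ be a frame of $G$.\\
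\indent (a) If $u\to v$, then the arc between $u$ and $v$ is a single edge, and $u\to x$ after $v$ slides to $x$.\\
\indent (b) At most one arrow enters each branch vertex.\\
\indent (c) No chord has two loose ends. Hence every hub is a branch vertex and is not loose.
\end{lemma}

\begin{proof}
(a) The frame obtained by sliding is spanning, so the discarded arc has no inner vertex. In the new frame $uv$ is a chord, and $v$ is an inner vertex in $S(x)$.

(b) If two arrows enter $v$, then by (a) two of the arcs at $v$ are single edges, so both arrows come from chords ending inside the third arc. The interior of that arc is then adjacent to all three vertices of the class opposite to $v$. Contracting it gives a $K_{3,3}$ minor of $G\de v$, a contradiction.

(c) Suppose that both ends of a chord $vw$ are loose. If $v$ is a branch vertex, slide it to a vertex $x$. By $(*)$, $w$ is either an inner vertex other than $x$ or a member of the class of $v$. So $vw$ is still a chord and $w$ is still loose. Doing the same for $w$, we reach a frame in which $v$ and $w$ are both inner. They lie on different arcs, by $(*)$. Adding $vw$ to this frame gives a subdivision of $K_{3,3}^h$ if the two arcs share an end, and a subdivision of $M_4$ if they do not. Both are excluded.
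\end{proof}

\begin{lemma}\label{lem:twohubs}
Let $G$ and $H$ be as in Lemma \ref{lem:slide}. If a class of $H$ consists of two hubs and a loose vertex, then $G$ is a minor of a M\"obius ladder.
\end{lemma}

\begin{proof}
Label $H$ so that $a_1,a_2$ are hubs and $b_3\to a_3$, by a chord $b_3x$ with $x$ inside $P_{31}$. Let $H'$ be obtained by sliding $a_3$ to $x$. The two frames have the same inner vertices except that $x$ and $a_3$ are exchanged, and these two vertices are loose in both. Each of $a_1,a_2$ has a chord to $a_3$ or to an inner vertex of $H$. So each of them starts an arrow in at least one of the frames, and $a_1,a_2,b_3$ are hubs of both.

By Lemma \ref{lem:slide}(b) and (c), apart from $b_3\to a_3$ in $H$ and $b_3\to x$ in $H'$, every arrow of either frame goes from $\{a_1,a_2\}$ to $\{b_1,b_2\}$. The slide shrinks $S(b_1)$ and enlarges $S(b_2)$. Hence an arrow entering $b_1$ in either frame is present in $H$, and an arrow entering $b_2$ in either frame is present in $H'$. By Lemma \ref{lem:slide}(b), after exchanging the names $a_1,a_2$ if necessary, we have
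\[ a_1\to b_1 \text{ in } H, \qquad a_2\to b_2 \text{ in } H', \]
and neither frame has $a_1\to b_2$ or $a_2\to b_1$.

By Lemma \ref{lem:slide}(a), each $P_{ii}$ is a single edge. So the rim $C$, which is common to $H$ and $H'$, is a Hamilton cycle. In view of the arrows of $H$, every chord of $C$ lies within a class, or joins some $a_i$ to $S(b_i)$, or joins some $b_i$ to $S(a_i)$. In each case it joins two opposite sides of the hexagon of $H$. The same holds for $H'$.

Suppose that $e,f$ are parallel chords of $C$. Chords joining different pairs of opposite sides cross or share an end, so in each frame $e$ and $f$ join the same pair. In $H$, Lemma \ref{lem:handle} and the arrows $a_1\to b_1$ and $b_3\to a_3$ leave only the pair $P_{13},P_{31}$. In $H'$, the arrows $a_2\to b_2$ and $b_3\to x$ leave only the pair that includes $P_{23}$. But $P_{23}$ meets $P_{13}\cup P_{31}$ only in $b_3$. Thus $b_3$ is an end of both $e$ and $f$, a contradiction. The result now follows from Lemma \ref{lem:mobius}.
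\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that (ii) $\Rightarrow$ (i) $\Rightarrow$ (iii) $\Rightarrow$ (ii). Call an edge $e$ of a graph $J$ {\it bad} if $J\de e$ and $J/e$ are both nonplanar. If a minor of $J$ has a bad edge, then the corresponding edge of $J$ is bad.

\medskip
(ii) $\Rightarrow$ (i): It suffices to show that no graph in the three families has a bad edge. Recall that an outerplanar graph stays planar when one vertex is added, and that gluing two planar graphs along an edge gives a planar graph.

Deleting from $M_n$ both ends of a rung, or two opposite edges of its $2n$-cycle, leaves a ladder, which is outerplanar. So contracting a rung or deleting any other edge makes $M_n$ planar.

Let $u,v$ be the two vertices of $DW_n$ outside its $n$-cycle. Then $DW_n\de uv$ is planar. Deleting $u$ or $v$ together with an edge or a vertex of the cycle leaves a fan, which is outerplanar. So deleting a cycle edge or contracting a spoke also makes $DW_n$ planar.

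In a member of $\cal W$, contracting an edge of the common triangle leaves three planar graphs glued along an edge. Any other edge lies in just one of the wheels, whose center we may take to be in the triangle. Contract the edge if it is a spoke, and delete it otherwise. The result is the union of the other two wheels, which is planar, with at most two fans glued along edges of the triangle.

\medskip
(i) $\Rightarrow$ (iii): It suffices to find a bad edge in each member of $\cal F$. In a triad addition, every edge at the new vertex is bad. In $K^h$ the handle is bad, since deleting it leaves a subdivision of $K$ and contracting it leaves a graph with a $K_{3,3}$ minor.

\medskip
(iii) $\Rightarrow$ (ii): By Lemma \ref{lem:triad}, $G$ is tight. Since $K_5=DW_3$, we may assume that $G$ has a frame. Choose a frame $H$ with as many arrows as possible. By Lemmas \ref{lem:M4} and \ref{lem:twohubs}, we may assume that $G$ contains no subdivision of $M_4$ and that neither class of $H$ consists of two hubs and a loose vertex.

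Suppose first that some class, say $B$, meets no chord. Then every chord meets $A$, by Lemma \ref{lem:slide}(c). Let $b\in B$. If $S(b)\neq\{b\}$, then by Lemma \ref{lem:slide}(a) and (b) all chords meeting $S(b)$ end at the same vertex $a\in A$, and the arc between $a$ and $b$ is an edge. So $S(b)$ is the interior of a path between the other two vertices of $A$, and all of its vertices are adjacent to $a$. The same description holds trivially if $S(b)=\{b\}$. Hence, once $A$ is completed to a triangle, each $A\cup S(b)$ induces a wheel. Thus $G$ is a subgraph of a member of $\cal W$.

We may now assume that both classes meet chords. We claim that {\it each class has a vertex that is not loose and is an end of every chord meeting that class.} By symmetry it is enough to consider $A$.

Suppose that $A$ has a loose vertex, say $a_3$. Then $a_3$ is not a hub, and we may assume that $a_2$ is not a hub either. A chord at $a_3$ ends at a hub, and a chord at $a_2$ ends at a vertex that is not loose. In both cases this end is a branch vertex, so it lies in $A$ and can only be $a_1$. In particular $a_1$ meets a chord. The other end of that chord is $a_2$, $a_3$, or an inner vertex, and none of these is a hub. So $a_1$ is not loose, as required.

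Suppose instead that $A$ has no loose vertex. Then no arrow enters $A$, so a chord meeting $B$ lies within $B$. Let $b_2b_3$ be such a chord. If $b_2$ were loose, sliding it would preserve the number of arrows leaving $A$, by Lemma \ref{lem:slide}(a) and (b). But the chord from $b_3$ to the now inner vertex $b_2$ would give an additional arrow entering $A$, contrary to the choice of $H$. Hence $b_2$ is not loose, and likewise $b_3$ is not. So $H$ has at most one arrow, which we may take to be $a_1\to b_1$. If this arrow is present, then every chord with an inner end meets $a_1$, and $a_2a_3\notin E(G)$ by Lemma \ref{lem:handle}. If it is absent, then $H$ has no inner vertex, and since $G\de b_1\ne K_5$ we may again assume that $a_2a_3\notin E(G)$. In either case $a_1$ is as required, and the claim is proved.

Let $u\in A$ and $v\in B$ be the vertices given by the claim. By Lemma \ref{lem:slide}(c), every chord meets $u$ or $v$. An inner vertex of an arc at $u$ would have a chord to $v$, by $(*)$, and then $v\to u$ would make $u$ loose. So the arcs at $u$ are single edges, and similarly so are the arcs at $v$. Therefore $G\de\{u,v\}$ is the cycle formed by the other four arcs, and $G$ is a subgraph of a double wheel.
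\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} S. Bartell and P. Seymour, The minimal nonplanar strong digraphs, arXiv:2503.06718 (2025).

\bibitem{diestel} R. Diestel, {\it Graph Theory}, 5th edition, Springer, 2017.

\bibitem{dfm} G. Ding, J. Fallon, and E. Marshall, On almost-planar graphs, {\it Electron. J. Combin.} 25(1) (2018), \#P1.55; arXiv:1603.02310.

\bibitem{gubser2} B. S. Gubser, {\it Some problems for graph minors}, Ph.D. dissertation, Louisiana State University, 1990.

\bibitem{gubser1} B. S. Gubser, A characterization of almost-planar graphs, {\it Combin. Probab. Comput.} 5 (1996), 227--245.

\bibitem{hall} D. W. Hall, A note on primitive skew curves, {\it Bull. Amer. Math. Soc.} 49 (1943), 935--936.

\bibitem{mr} J. Maharry and N. Robertson, The structure of graphs not topologically containing the Wagner graph, {\it J. Combin. Theory Ser. B} 121 (2016), 398--420.

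\bibitem{perfect} H. Perfect, Applications of Menger's graph theorem, {\it J. Math. Anal. Appl.} 22 (1968), 96--111.

\bibitem{rst} N. Robertson, P. D. Seymour, and R. Thomas, Permanents, Pfaffian orientations, and even directed circuits, {\it Ann. of Math.} 150 (1999), 929--975.

\bibitem{wagner} K. Wagner, Fastpl\"attbare Graphen, {\it J. Combin. Theory} 3 (1967), 326--365.

\end{thebibliography}

\end{document}
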